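\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
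\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exchanging area and bounce in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{St} Steingr\'imsson labels Dyck paths with partitions, by Gaussian elimination modulo $2$, and conjectures that matching equal labels gives an involution exchanging area and bounce. We prove this conjecture as one case of a theorem over the integers, valid for all the higher $q,t$-Catalan numbers: the products of $r$ Pl\"ucker coordinates of a curvilinear scheme of length $n$ span a direct summand of a polynomial ring, with an explicit basis indexed by the $r$-Dyck paths of size $n$. Every field thus gives, for every $r$, an involution exchanging the two statistics. In characteristic zero the labels also split the paths into symmetric chains.
\end{abstract}

\maketitle
\tableofcontents

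\section{Introduction}

In \cite{GHai} Garsia and Haiman defined the \emph{$q,t$-Catalan polynomial} by a formula that is visibly symmetric in $q$ and $t$. Haglund \cite{Hag} conjectured, and Garsia and Haglund \cite{GHag} proved, that it counts Dyck paths by area and bounce, or equivalently by dinv and area. Loehr \cite{Loe} studied the corresponding statistics on $r$-Dyck paths, whose joint distribution is also symmetric, by \cite{Mel}. For more than twenty years no explicit map exchanging the two statistics was known.

For $r=1$ such maps have now been constructed by Hawkes \cite{Haw} and by Baek, Hwang, La and Yang \cite{BHLY} using the involution principle, and by Gurung, Lee, Li and Loehr \cite{GLLL} using chains of partitions. In \cite{St} Steingr\'imsson proposes a map of a different kind. He attaches a set of partitions to each path, and extracts from these sets one \emph{label} per path by taking symmetric differences. He conjectures that the procedure never fails, and that the labels obtained do not change when area and bounce are exchanged. He checks this up to size $14$, and announces a proposed proof for a forthcoming companion preprint, which we have not seen.

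In this work we prove a stronger statement. Steingr\'imsson's sets are the reductions modulo $2$ of determinants introduced by Lee and Li \cite{LL}, who used their leading monomials to compute the coefficients of the $q,t$-Catalan polynomial in degrees close to the top. We show that the determinants coming from Dyck paths form a $\ZZ$-basis of the span of all such determinants, and that this span is a direct summand of the ambient polynomial ring. We do the same for products of $r$ determinants and $r$-Dyck paths (Theorem~\ref{thm:basis}). It follows that the labelling works over every field and for every $r$ (Theorem~\ref{thm:inv}). The conjecture of \cite{St} is the case $r=1$ over the field with two elements, and we claim no priority over the announced proof for that case.

Over $\CC$, the span of the determinants is governed by Haiman's theorems \cite{Hai}, and a basis of the alternating diagonal coinvariants was found by Carlsson and Oblomkov \cite{CO}; for $r\geq 2$ a basis of products of determinants is conjectured in \cite{Jia}. Results over $\CC$ do not control a given small prime, and we do not use them. We do borrow from \cite{CO} the idea of a filtration whose pieces come from varieties of Hessenberg type, and from Feigin and Loktev \cite{FL} the idea of replacing the algebraic objects by functions on a finite set of paths. Integrality comes from a theorem of Ellingsrud and Str\o mme \cite{ES} on the Hilbert scheme of points.

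\medskip

Section~2 introduces words, determinants and labels, and Section~3 states the conjecture and our two theorems. In Section~4 we write the determinants as integrals and bound the rank of their span. In Section~5 we use graded ideals in two variables to construct a dual family. Section~6 completes the proofs and describes the chains.

\section{Combinatorial definitions}

Throughout, $n$ and $r$ are positive integers and $N\coloneqq r\binom n2$.

\subsection{Area words}

We encode $r$-Dyck paths of size $n$ by their area words.

\begin{definition}
An \emph{area word} is a sequence $a=a_0a_1\cdots a_{n-1}$ of nonnegative integers with $a_0=0$ and $a_s\leq a_{s-1}+r$ for $s\geq 1$. Following \cite{Loe}, we set $\area(a)\coloneqq\sum_s a_s$ and
\[
\dinv(a)\coloneqq\sum_{s<s'}\max(r-|a_s-a_{s'}|,0)+\#\{s<s'\mid 1\leq a_s-a_{s'}\leq r\}.
\]
The set of area words with dinv $A$ and area $B$ is denoted by $\W(A,B)$.
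\end{definition}

For $j\in\ZZ$, let $h_j$ be the number of letters of $a$ equal to $j$, and let $m_j$ be the number of letters that are at least $j$. We call $(h_j)$ the \emph{content} of $a$, and $\bm=(m_1,m_2,\dots)$ its \emph{profile}. Put $b_j\coloneqq h_{j-1}+\dots+h_{j-r}-1$. For $j\geq1$, count for each occurrence of $j$ the later letters that lie in $[j-r,j-1]$. These $h_j$ numbers form a partition $\nu^j$, possibly with zero parts.

\begin{lemma}[cf. \cite{Loe}]\label{lem:words}
The map $a\mapsto(\nu^j)_{j\geq1}$ is a bijection from the area words of a given content to the sequences of partitions such that $\nu^j$ has $h_j$ parts, all in $[0,b_j]$. Moreover $\area(a)=\sum_{j\geq1}m_j$ and
\begin{equation}\label{eq:dinv}
\dinv(a)=\sum_{j\in\ZZ}\binom{m_j-m_{j+r}}{2}+\sum_{j\geq1}|\nu^j|.
\end{equation}
\end{lemma}

\begin{proof}
Deleting all the copies of the largest letter $j\geq1$ leaves an area word. Conversely, each run of $j$'s can be inserted directly after any letter in $[j-r,j-1]$, and nowhere else. These $b_j+1$ places are distinguished by the number of such letters that follow. Later insertions do not change $\nu^j$, so we get a bijection. The formula for the area is clear. Two letters at distance $e$ lie together in $\max(r-e,0)$ intervals $[j,j+r-1]$, which gives \eqref{eq:dinv}.
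\end{proof}

\subsection{Diagrams and determinants}

Let $\rho_0,\rho_1,\dots$ be variables, where $\rho_k$ has degree $1$ and \emph{weight} $k$. Let $\Pol_B$ be the group of integer polynomials in them that are homogeneous of degree $B$. We put
\[
\rho(z)\coloneqq\sum_{k\geq0}\rho_kz^k\qquad\text{and}\qquad w(z)\coloneqq z\rho(z).
\]

\begin{definition}
A \emph{diagram} is a set $X$ of $n$ points $(x,y)\in\mathbb N^2$, listed by increasing $y$ and then by increasing $x$. Its \emph{bidegree} is the sum of its points, and its \emph{row} $i$ is the set $\{x\mid(x,i)\in X\}$. Following \cite{LL}, up to sign, we define
\[
\varphi(X)\coloneqq\det\big([z^s]\,z^xw(z)^y\big)_{(x,y)\in X,\ 0\leq s<n}.
\]
We denote by $L(A,B)$ the $\ZZ$-span of the products $\varphi(X^1)\cdots\varphi(X^r)$ in which the bidegrees add up to $(A,B)$.
\end{definition}

The $\varphi(X)$ are the Pl\"ucker coordinates of the curvilinear scheme $x^n=0$, $y=w(x)$. The elements of $L(A,B)$ lie in $\Pol_B$ and have weight $N-A-B$.

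We say that a set $\{x_1<\dots<x_h\}$ \emph{encodes} the partition $(x_h-h+1,\dots,x_2-1,x_1)$. For $r=1$ and an area word $a$, let $X(a)$ be the diagram whose row $0$ is $\{0,\dots,h_0-1\}$ and whose row $j\geq1$ has $h_j$ elements and encodes $\nu^j$. The next definition reduces to $\varphi_a=\varphi(X(a))$ when $r=1$.

\begin{definition}\label{def:phia}
Let $a$ be an area word. For $j\geq1$ take an alphabet $Z_j$ of size $m_j-m_{j+r}$, and set $\mathsf U_j\coloneqq Z_j+Z_{j+r}+Z_{j+2r}+\cdots$. Expand in Schur polynomials, using plethystic notation:
\[
\prod_{j\geq1}s_{\nu^j}[\mathsf U_j-\mathsf U_{j+1}]=\sum_{\kappa}c_\kappa\prod_{j\geq1}s_{\kappa^j}[Z_j],\qquad c_\kappa\in\ZZ,\quad \ell(\kappa^j)\leq|Z_j|.
\]
For $1\leq c\leq r$, let $X^c(\kappa)$ be the following diagram. Its row $0$ is $\{0,\dots,n-m_c-1\}$. Its row $i\geq1$ has $|Z_j|$ elements and encodes $\kappa^j$, where $j=c+(i-1)r$. We define
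\[
\varphi_a\coloneqq\sum_\kappa c_\kappa\,\varphi(X^1(\kappa))\cdots\varphi(X^r(\kappa)).
\]
\end{definition}

By Lemma~\ref{lem:words}, we have $\varphi_a\in L(\dinv(a),\area(a))$. For example, for $r=1$ and $n=6$ the set $\W(7,3)$ has two elements, and
\[
\varphi_{000120}=2\rho_2^2\rho_1-\rho_3\rho_1^2,\qquad
\varphi_{001011}=\rho_4\rho_1\rho_0-\rho_3\rho_2\rho_0-\rho_3\rho_1^2+\rho_2^2\rho_1 .
\]

\subsection{Labels}

A monomial of $\Pol_B$ has the form $\rho_0^{B-\ell(\lambda)}\rho_\lambda$, where $\rho_\lambda\coloneqq\rho_{\lambda_1}\rho_{\lambda_2}\cdots$ and $\lambda$ is a partition with $\ell(\lambda)\leq B$ positive parts. The \emph{leading partition} of a nonzero polynomial of a given weight is the lexicographically largest $\lambda$ that occurs in it.

\begin{definition}\label{def:labels}
Fix a field $\KK$, and process the words of $\W(A,B)$ in any fixed order. For a word $a$, start with $p=\varphi_a\in\Pol_B\otimes\KK$. While $p\neq0$ and its leading partition is the label of an earlier word, cancel its leading term with a multiple of the polynomial stored for that word. If $p$ becomes $0$, the procedure \emph{fails}. Otherwise store $p$, and call its leading partition the \emph{label} of $a$.
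\end{definition}

This is Gaussian elimination (cf. \cite[Proposition~1]{St}). It succeeds exactly when the $\varphi_a$ are linearly independent over $\KK$, and then the labels are the leading partitions of the nonzero elements of their span. In the example above the labels are $311$ and $41$, over every field.

\section{The labelling conjecture}

Let $P$ be an ordinary Dyck path whose east steps have heights $e_1\leq\dots\leq e_n$. Put $c_0\coloneqq n$ and $c_{j+1}\coloneqq\#\{i\mid e_i<c_j\}$. The area of $P$ is $\sum_i(e_i-i)$, and its \emph{bounce} is $c_1+c_2+\cdots$. Let $X(P)$ be the diagram whose row $j$ is
\[
\{e_{c_{j+1}+k}-c_j+k-1\mid1\leq k\leq c_j-c_{j+1}\}.
\]
By \cite[Section~1.2]{St}, the bidegree of $X(P)$ is the pair (area, bounce). Moreover, $P\mapsto X(P)$ is a bijection onto the diagrams whose nonempty rows are consecutive, of sizes $h_0,h_1,\dots$, with row $0$ equal to $\{0,\dots,h_0-1\}$ and row $j\geq1$ contained in $[0,h_{j-1}+h_j-2]$. By Lemma~\ref{lem:words}, these are exactly the diagrams $X(a)$ for $r=1$.

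The \emph{parity set} of $P$ is defined in \cite{St} as follows. Assign the slots $s=0,\dots,n-1$ bijectively to the points $(x,y)$ of $X(P)$, write each $s-x-y$ as an ordered sum of $y$ nonnegative integers, and collect the positive summands into a partition. The parity set consists of the partitions obtained an odd number of times. This is the expansion of $\varphi(X(P))$ modulo $2$. So the labelling of \cite{St} is that of Definition~\ref{def:labels} for $r=1$ and $\KK=\mathbb F_2$, with a particular order on the paths.

\begin{conjecture}[{\cite[Conjecture~1]{St}}]\label{conj}
This labelling never fails, and the paths with area $A$ and bounce $B$ receive the same set of labels as those with area $B$ and bounce $A$.
\end{conjecture}

Here are our main results. Both hold for all $n,r\geq1$ and all $A,B\geq0$.

\begin{theorem}\label{thm:basis}
The polynomials $\varphi_a$ with $a\in\W(A,B)$ form a $\ZZ$-basis of $L(A,B)$, and $L(A,B)$ is a direct summand of $\Pol_B$.
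\end{theorem}

\begin{theorem}\label{thm:inv}
Over every field the labelling never fails, and $\W(A,B)$ and $\W(B,A)$ receive the same set of labels. Hence matching equal labels is an involution on area words that exchanges $\dinv$ and $\area$. In particular, Conjecture~\ref{conj} is true.
\end{theorem}

\section{Determinants as integrals}

In this section and the next, $B$ is fixed. All varieties are complex, and all Chow groups have integer coefficients.

\subsection{Notation}

Let $\Lambda_B$ be the ring of integer symmetric polynomials in $\xi_1,\dots,\xi_B$. We pair $\Pol_B$ with $\Lambda_B$ by
\[
\langle\rho_{k_1}\cdots\rho_{k_B},F\rangle\coloneqq[\xi_1^{k_1}\cdots\xi_B^{k_B}]F .
\]
The monomials of $\Pol_B$ are then dual to the monomial symmetric polynomials.

We grade $R\coloneqq\CC[u,v]$ by $\deg u=1$ and $\deg v=r$, and we put $D\coloneqq r(n-1)$ and $\fa\coloneqq R_{\geq D}$. For $0\leq s<n$, exactly $rs$ monomials outside $\fa$ have $v$-exponent $n-1-s$. So $\dim R/\fa=N$. The group $T\coloneqq\CC^*$ acts on $R$ with weight $0$ on $u$ and weight $1$ on $v$.

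A \emph{profile} is now any sequence $\bm=(m_1,m_2,\dots)$ of integers with $n\geq m_j\geq m_{j+r}\geq0$ and $\sum_jm_j=B$. Its \emph{depth} is $\delta(\bm)\coloneqq\sum_jjm_j$.

Let $Y_\bm$ be the variety of graded $\CC[v]$-submodules $M$ with $\fa\subseteq M\subseteq R$ and $\dim M_{D-j}=m_j$ for $j\geq1$. It carries tautological bundles $\cU_j\coloneqq M_{D-j}$, subject only to $v\,\cU_{j+r}\subseteq\cU_j$. Choosing them for decreasing $j$ shows that $Y_\bm$ is either empty or a tower of Grassmann bundles. The bundle $\mathcal E\coloneqq M/\fa=\bigoplus_j\cU_j$ has rank $B$. For $f\in\CH^*(Y_\bm)$ we define
\[
\Psi_\bm(f)\coloneqq\int_{Y_\bm}f\prod_{\xi}\rho(\xi)\in\Pol_B,
\]
where $\xi$ runs over the Chern roots of $\mathcal E^*$. Equivalently, $\langle\Psi_\bm(f),F\rangle=\int_{Y_\bm}f\,F(\mathcal E^*)$ for all $F\in\Lambda_B$.

The $T$-fixed points of $Y_\bm$ are the modules $M$ spanned by monomials. For such an $M$, let $\xi(M)$ be the multiset of the weights of $(M/\fa)^*$, that is, of the numbers $-b$ for the monomials $u^cv^b\in M\setminus\fa$.

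Let $\mathcal I_B$ be the set of monomial ideals $I\supseteq\fa$ with $\dim I/\fa=B$. Let $a_s$ count the monomials of $I\setminus\fa$ with $v$-exponent $n-1-s$. This identifies $\mathcal I_B$ with the set of area words of area $B$, and it preserves profiles.

\subsection{Some standard facts}

We use basic intersection theory \cite{Ful} and the following results.

\begin{enumerate}[(F1)]
\item \cite{BB} Let $\CC^*$ act on a smooth quasi-projective variety. Each component $G$ of the fixed locus is smooth. The points whose limit for $t\to0$ lies in $G$ form a smooth locally closed subvariety, on which the limit is a morphism. Its tangent space at a point of $G$ is the sum of the nonnegative weight spaces. If the variety is projective with finitely many fixed points, then these subvarieties are affine spaces. In that case the Chow ring is free of rank the number of fixed points, and the intersection pairing is perfect.

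\item \cite{Bri,EG} For a smooth $T$-variety $V$ we have $\CH^*(V)=\CH_T^*(V)/(\hbar)$, where $\CH^*_T(\mathrm{pt})=\ZZ[\hbar]$. If $V$ is projective with finitely many fixed points, and $\beta\in\CH_T^{\dim V}(V)$, then $\int_V\beta=\sum_p\beta(p)/e(T_pV)$. Here $\beta(p)$ is the restriction to the fixed point $p$, evaluated at $\hbar=1$, and $e$ is the product of the weights.

\item \cite{Fog,ES} The Hilbert scheme $\Hilb$ of ideals of a given finite colength in $R$ is smooth, with tangent space $\Hom_R(I,R/I)$ at $I$. Its Chow ring is generated over $\ZZ$ by the Chern classes of the tautological bundle $R/I$. (This is proved in \cite{ES} for $\mathbb P^2$, with three tautological bundles. On the open subset $\Hilb$ they all agree with $R/I$ up to trivial bundles.)

\item \cite{Ful} Let $V=F_0\supset F_1\supset\dots\supset F_h=0$ be the universal flag of a vector bundle $V$, and let $x_k\coloneqq c_1((F_{k-1}/F_k)^*)$. The push-forward of $x_1^{c_1}\cdots x_h^{c_h}$ is $\det(x_k^{c_l})/\det(x_k^{l-1})$. For $c_1<\dots<c_h$ this is $s_\kappa(V^*)$, where $\{c_1,\dots,c_h\}$ encodes $\kappa$.
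\end{enumerate}

\subsection{The integral formula}

For an area word $a$ of area $B$ and profile $\bm$, we set
\[
f_a\coloneqq\prod_{j\geq1}s_{\nu^j}[\cU_j^*-\cU_{j+1}^*]\in\CH^*(Y_\bm).
\]

\begin{lemma}\label{lem:integral}
Every product $\varphi(X^1)\cdots\varphi(X^r)$ of degree $B$ is of the form $\Psi_\bm(f)$, with $f$ homogeneous. Moreover $\varphi_a=\Psi_\bm(f_a)$.
\end{lemma}

\begin{proof}
Suppose first that $r=1$. Let $m_i$ be the number of points of $X$ in the rows $\geq i$, and let row $i$ encode $\kappa^i$. Let $E$ be the space of polynomials in $v$ of degree less than $n$. By (F4),
\[
\varphi(X)=\int\prod_{k=1}^nx_k^{c_k}\,w(x_k)^{i_k},
\]
where $(c_k,i_k)$ is the $k$-th point of $X$ and the integral is over the complete flags in $E$. Push forward to the variety of flags $E=U_0\supseteq U_1\supseteq\cdots$ with $\dim U_i=m_i$. The integrand becomes
\[
\prod_{i\geq0}s_{\kappa^i}\big((U_i/U_{i+1})^*\big)\cdot\prod_{i\geq1}\Big(c_{m_i}(U_i^*)\prod_{\xi}\rho(\xi)\Big),
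\]
where $\xi$ runs over the Chern roots of $U_i^*$.

The coefficient of $v^{i-1}$ is a section of $U_i^*$. The common zero scheme of these sections is the locus where $v^i$ divides $U_i$ for all $i$. This locus is $Y_\bm$, through $U_i=v^i\,\cU_i|_{u=1}$. If it is nonempty, then its dimension is $\sum_{i\geq1}(m_i-m_{i+1})(n-i-m_i)$, so its codimension is $\sum_im_i$, as expected. Therefore
\[
\varphi(X)=\Psi_\bm\Big(\prod_{i\geq0}s_{\kappa^i}\big((U_i/U_{i+1})^*\big)\Big).
\]

For general $r$ and $1\leq c\leq r$, the subspaces $U_i=v^i\,\cU_{c+(i-1)r}|_{u=1}$ form a flag of the kind just described. The $r$ flags are independent, so $Y_\bm$ is a product of $r$ such varieties, and $\Psi_\bm$ is multiplicative on this product. This proves the first claim. For the second, read $Z_j$ in Definition~\ref{def:phia} as the Chern roots of $(\cU_j/v\,\cU_{j+r})^*$.
\end{proof}

Let $f\in\CH^{\dim Y_\bm-d}(Y_\bm)$, so that $\Psi_\bm(f)$ has weight $d$, and let $\tilde f$ be a homogeneous equivariant lift of $f$. Let $F$ be a symmetric polynomial of degree at most $d$, and let $F_d$ be its component of degree $d$. Homogenizing $F$ with $\hbar$ and applying (F2), we get
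\begin{equation}\label{eq:loc}
\langle\Psi_\bm(f),F_d\rangle=\sum_{M\in Y_\bm^T}\frac{\tilde f(M)}{e(T_MY_\bm)}\,F(\xi(M)).
\end{equation}

\subsection{An upper bound}

The sum in \eqref{eq:loc} runs over modules, but it only uses the values of $F$ on ideals.

\begin{lemma}\label{lem:flat}
For every $M\in Y_\bm^T$ there is an ideal $M^\flat\in\mathcal I_B$ with $\xi(M^\flat)=\xi(M)$, whose profile has depth at most $\delta(\bm)$. Equality holds only if $M=M^\flat$.
\end{lemma}

\begin{proof}
Let $\lambda_b$ be the number of monomials outside $M$ with $v$-exponent $b$. Since $vM\subseteq M$, we have $\lambda_0\geq\lambda_1\geq\cdots$. So the monomials $u^cv^b$ with $c\geq\lambda_b$ span an ideal $M^\flat$. It contains $\fa$, and $\xi(M^\flat)=\xi(M)$. The depth is the sum of $D-\deg$ over the monomials of $M\setminus\fa$. For each $b$, passing to $M^\flat$ replaces these monomials by the same number of monomials outside $\fa$, of the largest possible degrees.
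\end{proof}

\begin{proposition}\label{prop:rank}
We have $\sum_A\operatorname{rank}L(A,B)\leq|\mathcal I_B|$.
\end{proposition}

\begin{proof}
Let $\mathcal F_d$ be the $\mathbb Q$-vector space of the functions $I\mapsto F(\xi(I))$ on $\mathcal I_B$, with $F$ symmetric of degree at most $d$. Take $p\in L(A,B)$ and $d=N-A-B$. By Lemma~\ref{lem:integral}, formula \eqref{eq:loc} and Lemma~\ref{lem:flat}, the number $\langle p,F_d\rangle$ depends only on the function that $F$ defines on $\mathcal I_B$. So $p$ defines a linear form on $\mathcal F_d/\mathcal F_{d-1}$, and this form determines $p$. Hence $\operatorname{rank}L(A,B)\leq\dim\mathcal F_d/\mathcal F_{d-1}$. Now sum over $A$.
\end{proof}

\section{Graded ideals}

Let $\bm$ be the profile of an area word of area $B$, with content $(h_j)$. Let $G_\bm\subseteq Y_\bm$ be the locus where $M$ is an ideal of $R$. These varieties of graded ideals are classical (cf. \cite{IY}). We need a particular integral basis of their Chow rings.

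\subsection{A description by flags}

Set $u=1$, and let $U_j\subseteq E$ be the image of $\cU_j$, where $E$ is as in the proof of Lemma~\ref{lem:integral}. Put $U_j\coloneqq E$ for $j\leq0$. Give $E$ the basis $e_s\coloneqq v^{n-1-s}$, with dual basis $e_s^*$. Let $\gamma$ be multiplication by $v$ modulo $v^n$, so that $e_s^*=e_{s-1}^*\gamma$ for $s\geq1$. Then $G_\bm$ is the scheme of flags $E\supseteq U_1\supseteq U_2\supseteq\cdots$, with $\dim U_j=m_j$, such that
\begin{equation}\label{eq:G}
e_0^*(U_1)=0\qquad\text{and}\qquad\gamma U_j\subseteq U_{j-r}\quad\text{for all }j.
\end{equation}
Indeed, \eqref{eq:G} forces the elements of $U_j$ to have degree at most $n-1-\lceil j/r\rceil$, which says that they come from $R_{D-j}$.

Let $\mathcal H\subseteq\mathrm{End}(E)$ be the bundle of the maps that send each $U_j$ into $U_{j-r}$. Then $G_\bm$ is the zero scheme of the section $(\gamma,e_0^*)$ of $\mathrm{End}(E)/\mathcal H\oplus U_1^*$.

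\begin{lemma}\label{lem:smooth}
This section is transverse to the zero section. In particular, $G_\bm$ is smooth.
\end{lemma}

\begin{proof}
At a zero, the differential is induced by the map $\zeta\mapsto([\gamma,\zeta],\,e_0^*\zeta)$ on $\mathrm{End}(E)$. A linear form vanishing on its image is a pair $(\eta,b)$ with $\operatorname{tr}(\eta\mathcal H)=0$, $b\in U_1$ and
\[
[\eta,\gamma]+b\,e_0^*=0.
\]
Multiplying by $\gamma^s$ and taking the trace gives $e_s^*(b)=0$ for all $s$. So $b=0$, and $\eta$ commutes with $\gamma$. Since $\mathcal H$ contains the stabilizer of the flag, we have $\eta E\subseteq U_1$, and so $e_0^*\eta=0$. Then $e_s^*\eta=e_0^*\eta\gamma^s=0$ for all $s$, so $\eta=0$.
\end{proof}

\subsection{A basis of the Chow ring}

The next proof is a geometric version, over $\ZZ$, of the addition-deletion argument used in \cite{ACKMR} to find monomial bases in characteristic zero.

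\begin{proposition}\label{prop:chow}
The classes $f_a$, for the area words $a$ of profile $\bm$, restrict to a $\ZZ$-basis of $\CH^*(G_\bm)$.
\end{proposition}

\begin{proof}
Let $\widetilde G$ be the variety of the complete flags $E=F_0\supset\dots\supset F_n=0$ such that the subspaces $U_j=F_{n-m_j}$ satisfy \eqref{eq:G}. It is a fibre product of flag bundles over $G_\bm$, hence smooth and projective. Put $L_k\coloneqq F_{k-1}/F_k$ and $x_k\coloneqq c_1(L_k^*)$. The \emph{level} $\ell_k$ is the integer $j$ with $n-m_j<k\leq n-m_{j+1}$. We say that $k'$ is \emph{near} $k$ if $k'<k$ and $\ell_{k'}\geq\ell_k-r$.

\smallskip
\emph{Step 1: the cells.}
Let $\CC^*$ act by $t\cdot e_s=t^se_s$. The fixed points of $\widetilde G$ are the bijections $\pi\colon\{0,\dots,n-1\}\to\{1,\dots,n\}$ such that $\ell_{\pi(0)}\cdots\ell_{\pi(n-1)}$ is an area word; here $e_s$ spans $L_{\pi(s)}$. Write $p_k\coloneqq\pi^{-1}(k)$.

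Let $C_\pi$ be the scheme-theoretic intersection of $\widetilde G$ with the Schubert cell of the flags that flow to $\pi$. Its tangent space at $\pi$ is the positive part of $T_\pi\widetilde G$. So by (F1) it is smooth at $\pi$. Since all its points flow to $\pi$, it is smooth everywhere, and it is an affine space.

By Lemma~\ref{lem:smooth}, the weights of $T_\pi\widetilde G$ are obtained from the multiset $\{p_{k'}-p_k\mid k'<k\}$ by removing
\[
\{p_{k'}-p_k+1\mid \ell_{k'}<\ell_k-r\}\qquad\text{and}\qquad\{-p_k\mid\ell_k\geq1\}.
\]
If $\ell_{k'}<\ell_k-r$, then $p_{k'}-p_k\neq-1$, so $p_{k'}-p_k$ and $p_{k'}-p_k+1$ are both negative or both nonnegative. If $\ell_k\geq1$, then $p_k>0$. Counting the negative weights, we find that $C_\pi$ has codimension $\sum_kc_k(\pi)$, where
\begin{equation}\label{eq:ck}
c_k(\pi)\coloneqq\#\{k'\text{ near }k\mid p_{k'}<p_k\}-\chi(\ell_k\geq1).
\end{equation}
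Here $\chi$ is $1$ on true statements and $0$ on false ones.

\smallskip
\emph{Step 2: cutting out the cells.}
Put $E_s\coloneqq\langle e_s,\dots,e_{n-1}\rangle$. The Schubert cell of a flag is found by the following elimination. Suppose that $\pi(0),\dots,\pi(s-1)$ have been determined. On the corresponding stratum each $F_k\cap E_s$ is a subbundle. The quotient $(F_{k-1}\cap E_s)/(F_k\cap E_s)$ is zero if $k$ has been used, and it is $L_k$ otherwise.

Go through the unused $k$ in decreasing order. When we reach $k$, the form $e_s^*$ vanishes on $F_k\cap E_s$, so it defines a section $\sigma$ of $L_k^*$. On the open set $\sigma\neq0$ we put $\pi(s)\coloneqq k$ and pass to $s+1$. On the zero scheme of $\sigma$ we pass to the next $k$.

Set $\ell_{\pi(-1)}\coloneqq-r$. We claim that on $\widetilde G$ the section $\sigma$ is identically zero whenever $\ell_k>\ell_{\pi(s-1)}+r$. For $s=0$ this is the condition $e_0^*(U_1)=0$. For $s\geq1$, put $j=\ell_{\pi(s-1)}+1$. Then $F_{k-1}\subseteq U_{j+r}$, so
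\[
\gamma(F_{k-1}\cap E_s)\subseteq U_j\cap E_{s-1}\subseteq F_{\pi(s-1)}\cap E_{s-1}.
\]
The form $e_{s-1}^*$ vanishes on the last space, and $e_s^*=e_{s-1}^*\gamma$. The argument applies to flags over any base, so the claim holds scheme-theoretically.

We skip these tests. The remaining ones define a binary tree of locally closed subschemes of $\widetilde G$, whose nonempty leaves are the $C_\pi$.

\smallskip
\emph{Step 3: counting the equations.}
Fix $\pi$ and $k$. Call an index \emph{low} if its level is less than $\ell_k-r$; the symbol $\pi(-1)$ is low exactly when $\ell_k\geq1$. On the way to $C_\pi$, we pass to the zero scheme of a section of $L_k^*$ once for each $s<p_k$ such that $\pi(s)<k$ and $\pi(s-1)$ is not low.

A low index is always followed by an index smaller than $k$. So the number of these $s$ is
\[
\#\{0\leq s<p_k\mid\pi(s)<k\}-\#\{-1\leq s<p_k\mid\pi(s)\text{ is low}\}=c_k(\pi).
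\]
The total number of equations imposed is therefore the codimension of the smooth variety $C_\pi$. Each equation lowers the dimension of a tangent space by at most one, so at every point of $C_\pi$ each lowers it by exactly one. Every point of $\widetilde G$ lies in some $C_\pi$. Hence all the nodes of the tree are smooth, and all the sections tested vanish transversally.

\smallskip
\emph{Step 4: spanning.}
Let $\Omega$ be a node at which a section of $L_k^*$ is tested, and let $\Omega_0$ be its zero scheme. The sequence
\[
\CH^{*-1}(\Omega_0)\longrightarrow\CH^*(\Omega)\longrightarrow\CH^*(\Omega\setminus\Omega_0)\longrightarrow0
\]
is exact. The first map sends the restriction of a monomial $\mu$ in $x_1,\dots,x_n$ to $x_k\mu$. The leaves are affine spaces, so by induction the monomials $\prod_kx_k^{c_k(\pi)}$ span $\CH^*(\widetilde G)$.

By (F4), the push-forward to $G_\bm$ is surjective, and it sends each of these monomials to $0$ or to some $\pm\prod_{j\geq0}s_{\kappa^j}((U_j/U_{j+1})^*)$. By \eqref{eq:ck}, the exponents are at most $h_0-1$ at level $0$, and at most $b_j+h_j-1$ at level $j\geq1$. So $\kappa^0$ is empty, and $\kappa^j$ has $h_j$ parts in $[0,b_j]$. By Lemma~\ref{lem:words}, these products are the restrictions of the $f_a$, which therefore span $\CH^*(G_\bm)$.

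Finally, the fixed points of $G_\bm$ correspond to the area words of profile $\bm$. By (F1), the group $\CH^*(G_\bm)$ is free and its rank is the number of the $f_a$. So they form a basis.
\end{proof}

Only one $f_a$ has degree $0$, so $G_\bm$ is connected.

\subsection{A dual family}

We now compare $Y_\bm$ with the Hilbert scheme. Subscripts on $\Hom$ and $\Ext$ refer to the grading of $R$. The tangent space of $G_\bm$ at $I$ is $\Hom_R(I,R/I)_0$.

\begin{lemma}\label{lem:euler}
For a monomial ideal $I\in G_\bm$, the $T$-modules $T_IY_\bm$ and $T_IG_\bm\oplus\Hom_R(I,R/I)_{>0}$ are isomorphic.
\end{lemma}

\begin{proof}
Put $\mathcal K_e\coloneqq\Hom_{\CC[v]}(I,R/I)_e$. Then $\mathcal K_0=T_IY_\bm$, and $\mathcal K_e=0$ for $e\geq D$. As $I$ is free over $\CC[v]$, the map $u\otimes1-1\otimes u$ on $R\otimes_{\CC[v]}I$ gives a two-term free resolution of $I$ over $R$. Hence we have exact sequences
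\[
0\to\Hom_R(I,R/I)_e\to\mathcal K_e\to\mathcal K_{e+1}\to\Ext^1_R(I,R/I)_e\to0.
\]
They are $T$-equivariant, because $u$ has weight $0$.

Now $\Ext^1_R(I,R/I)\cong\Ext^2_R(R/I,R/I)\cong\Ext^2_R(R/I,R)$. By local duality, the component of degree $e$ of the last module is dual to $(R/I)_{-e-r-1}$. So it vanishes for $e\geq0$. Summing the characters over $e\geq0$ gives the result.
\end{proof}

\begin{proposition}\label{prop:dual}
For every homogeneous $g\in\CH^*(G_\bm)$ there is an $F_g\in\Lambda_B$ with the following property. For every profile $\bm'$ with $\delta(\bm')\leq\delta(\bm)$, and every $f\in\CH^*(Y_{\bm'})$,
\[
\langle\Psi_{\bm'}(f),F_g\rangle=
\begin{cases}
\int_{G_\bm}f\,g&\text{if }\bm'=\bm,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\Hilb$ parametrize the ideals of colength $N-B$. The grading of $R$ defines a $\CC^*$-action on $\Hilb$, which commutes with $T$ and has $G_\bm$ as a fixed component. We orient it so that the limit of an ideal is the ideal of its top degree forms. Let $H$ be the set of the ideals with limit in $G_\bm$. By (F1) it is smooth, it retracts $T$-equivariantly onto $G_\bm$, and its normal space at $I\in G_\bm$ is $\Hom_R(I,R/I)_{>0}$. By Lemma~\ref{lem:euler}, its codimension is $\dim Y_\bm-\dim G_\bm$.

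Each function $I\mapsto\dim(I\cap R_{\leq e})$ is constant on $H$ and upper semicontinuous on $\Hilb$. So if an ideal $I\in\mathcal I_B$ of profile $\bm''$ lies in the closure $\overline H$, then $\sum_{j\geq k}m''_j\geq\sum_{j\geq k}m_j$ for all $k\geq1$. Summing over $k$, we get
\begin{equation}\label{eq:closure}
\delta(\bm'')\geq\delta(\bm),\qquad\text{with equality only if }\bm''=\bm.
\end{equation}

Lift $g$ to a $T$-equivariant class $\tilde g$, pull it back to $H$, extend it to $\overline H$, and push it forward to $\Hilb$. We obtain a class $\beta\in\CH_T^d(\Hilb)$, where $d=\deg g+\dim Y_\bm-\dim G_\bm$. For $I\in\mathcal I_B$ outside $\overline H$ we have $\beta(I)=0$. For a monomial ideal $I\in G_\bm$, the self-intersection formula and Lemma~\ref{lem:euler} give
\begin{equation}\label{eq:beta}
\beta(I)=\tilde g(I)\,\frac{e(T_IY_\bm)}{e(T_IG_\bm)}.
\end{equation}

By (F2), (F3) and induction on the degree, $\beta$ is an integer polynomial in $\hbar$ and the equivariant Chern classes of $R/I$. At a point $I\in\mathcal I_B$, the total Chern class of $R/I$ is $c(R/\fa)\,c(I/\fa)^{-1}$. Hence there is an $F\in\Lambda_B$, of degree at most $d$, such that $\beta(I)=F(\xi(I))$ for all $I\in\mathcal I_B$. Let $F_g$ be its component of degree $d$.

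We may assume that $f$ is homogeneous of degree $\dim Y_{\bm'}-d$, since in the other degrees both sides vanish. By \eqref{eq:loc} and Lemma~\ref{lem:flat},
\[
\langle\Psi_{\bm'}(f),F_g\rangle=\sum_{M\in Y_{\bm'}^T}\frac{\tilde f(M)}{e(T_MY_{\bm'})}\,\beta(M^\flat).
\]
Suppose that $\beta(M^\flat)\neq0$, and let $\bm''$ be the profile of $M^\flat$. By \eqref{eq:closure} and Lemma~\ref{lem:flat},
\[
\delta(\bm)\leq\delta(\bm'')\leq\delta(\bm')\leq\delta(\bm).
\]
So equality holds throughout, which forces $M=M^\flat$ and $\bm'=\bm''=\bm$. Thus the sum vanishes for $\bm'\neq\bm$. For $\bm'=\bm$, by \eqref{eq:beta} and (F2), it equals
\[
\sum_{I\in G_\bm^T}\frac{\tilde f(I)\,\tilde g(I)}{e(T_IG_\bm)}=\int_{G_\bm}f\,g.\qedhere
\]
\end{proof}

\section{The involution}

\subsection{The integral basis}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Fix $B$, and consider all the area words of area $B$. For each of their profiles $\bm$, Proposition~\ref{prop:chow} and (F1) give homogeneous classes $g_a\in\CH^*(G_\bm)$ that form the basis dual to the $f_a$. Order the words by the depth of their profiles. By Lemma~\ref{lem:integral} and Proposition~\ref{prop:dual}, the square integer matrix $\big(\langle\varphi_{a'},F_{g_a}\rangle\big)$ is unitriangular.

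So the map $p\mapsto(\langle p,F_{g_a}\rangle)_a$ from $\Pol_B$ to $\ZZ^{\mathcal I_B}$ sends the $\varphi_a$ to a basis. Hence the $\varphi_a$ are a basis of a direct summand $S$ of $\Pol_B$, of rank $|\mathcal I_B|$.

We have $S\subseteq\bigoplus_AL(A,B)$. By Proposition~\ref{prop:rank}, the quotient is a torsion group. It embeds in the torsion-free group $\Pol_B/S$, so it is zero. Taking the components of weight $N-A-B$ gives the theorem.
\end{proof}

\subsection{The symmetry of the labels}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By Theorem~\ref{thm:basis}, the $\varphi_a$ with $a\in\W(A,B)$ remain independent over $\KK$, and they span the image of $L(A,B)\otimes\KK$. So the labelling succeeds, and the labels are the leading partitions of this space.

Set $\rho_0=1$. This is injective on each $\Pol_B\otimes\KK$ and does not change leading partitions. The series $w(z)$ now has a compositional inverse $\bar w(z)=z+\sum_{k\geq1}\bar\rho_kz^{k+1}$. Here $\bar\rho_k$ has weight $k$, and $\bar\rho_k+\rho_k$ is an integer polynomial in $\rho_1,\dots,\rho_{k-1}$. Let $\iota$ be the ring involution $\rho_k\mapsto\bar\rho_k$. Then $\iota(\rho_\lambda)$ is $\pm\rho_\lambda$ plus monomials indexed by proper refinements of $\lambda$. These are lexicographically smaller than $\lambda$. So $\iota$ preserves leading partitions over every field.

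The substitution $z\mapsto\bar w(z)$ acts unitriangularly on polynomials modulo $z^n$, and it sends $z^xw^y$ to $\bar w^xz^y$. Therefore $\varphi(X)=\pm\iota(\varphi(X'))$, where $X'$ is the transpose of the diagram $X$. As $\iota$ is multiplicative, it maps $L(B,A)$ onto $L(A,B)$. So the two classes receive the same labels.

The labels within a class are distinct. Hence each word of $\W(A,B)$ has a unique partner with the same label in $\W(B,A)$, and this pairing is an involution.
\end{proof}

\subsection{Symmetric chains}

In characteristic zero we can say in which classes a label appears.

\begin{corollary}
Let $\KK=\mathbb Q$, and let $\mathcal S$ be the set of all the labels, for the given $n$ and $r$. A partition $\lambda\in\mathcal S$ is a label in $\W(A,B)$ if and only if $A+B=N-|\lambda|$ and $A,B\geq\ell(\lambda)$. So the words with label $\lambda$ form a chain which the involution reverses, and
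\[
\sum_aq^{\dinv(a)}t^{\area(a)}=\sum_{\lambda\in\mathcal S}\ \sum_{A=\ell(\lambda)}^{N-|\lambda|-\ell(\lambda)}q^At^{N-|\lambda|-A}.
\]
\end{corollary}

\begin{proof}
A label $\lambda$ in $\W(A,B)$ satisfies $\ell(\lambda)\leq B$, and so also $\ell(\lambda)\leq A$ by Theorem~\ref{thm:inv}.

The derivation $\partial/\partial\rho_0$ sends $z^xw^y$ to $y\,z^{x+1}w^{y-1}$, so it maps $L(A,B)$ into $L(A+1,B-1)$. It multiplies the coefficient of a partition $\mu$ by $B-\ell(\mu)$. Hence, if $B>\ell(\lambda)$, then $\lambda$ is also a label in $\W(A+1,B-1)$. By symmetry, if $A>\ell(\lambda)$, then it is a label in $\W(A-1,B+1)$.
\end{proof}

\begin{remark}
The proof does not use the known symmetry of the higher $q,t$-Catalan polynomials, so it gives a new proof of that symmetry. The involution is an explicit algorithm, but its correctness rests on geometry, and computing a label requires the earlier paths of the same class. We do not answer the questions of \cite[Section~2]{St}, in particular whether the label of a path can be read from that path alone.
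\end{remark}

\begin{thebibliography}{99}

\bibitem{ACKMR} R. Angarone, P. Commins, T. Karn, S. Murai and B. Rhoades, \emph{Superspace coinvariants and hyperplane arrangements}, Adv. Math. \textbf{467} (2025).

\bibitem{BHLY} J. Baek, B.-H. Hwang, J. La and H. Yang, \emph{An area--dinv bijection for the $(q,t)$-Catalan polynomial}, arXiv:2612.06069.

\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{CO} E. Carlsson and A. Oblomkov, \emph{Affine Schubert calculus and double coinvariants}, arXiv:1801.09033.

\bibitem{EG} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

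\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. \textbf{441} (1993), 33--44.

\bibitem{FL} B. Feigin and S. Loktev, \emph{Deformation of Weyl modules and generalized parking functions}, Int. Math. Res. Not. (2004), no. 51.

\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GHag} A. M. Garsia and J. Haglund, \emph{A proof of the $q,t$-Catalan positivity conjecture}, Discrete Math. \textbf{256} (2002), 677--717.

\bibitem{GHai} A. M. Garsia and M. Haiman, \emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion}, J. Algebraic Combin. \textbf{5} (1996), 191--244.

\bibitem{GLLL} A. Gurung, K. Lee, L. Li and N. A. Loehr, \emph{Global chain decompositions in $q,t$-Catalan combinatorics}, preprint (2026), as cited in \cite{St}.

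\bibitem{Hag} J. Haglund, \emph{Conjectured statistics for the $q,t$-Catalan numbers}, Adv. Math. \textbf{175} (2003), 319--334.

\bibitem{Hai} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Haw} G. Hawkes, \emph{A combinatorial proof of area and dinv symmetry on Dyck paths}, arXiv:2611.40274.

\bibitem{IY} A. Iarrobino and J. Yam\'eogo, \emph{The family $G_T$ of graded Artinian quotients of $k[x,y]$ of given Hilbert function}, Comm. Algebra \textbf{31} (2003), 3863--3916.

\bibitem{Jia} Y. Jiang, \emph{A decomposition of $m$-Dyck paths}, arXiv:2508.12521.

\bibitem{LL} K. Lee and L. Li, \emph{$q,t$-Catalan numbers and generators for the radical ideal defining the diagonal locus of $(\CC^2)^n$}, arXiv:0909.1612.

\bibitem{Loe} N. A. Loehr, \emph{Conjectured statistics for the higher $q,t$-Catalan sequences}, Electron. J. Combin. \textbf{12} (2005), R9.

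\bibitem{Mel} A. Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. \textbf{170} (2021), 4123--4169.

\bibitem{St} E. Steingr\'imsson, \emph{A proposed involution exchanging area and bounce on Dyck paths}, arXiv:2612.37690.

\end{thebibliography}

\end{document}
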